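\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\hat\partial}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Idl}{\mathbf{I}(\prec)}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Realization of Causal Boundaries and Invariance of Spatial Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The future causal boundary of a globally hyperbolic spacetime is a space of ideals of the chronological relation. We determine which spaces arise in this way in two cases, in every spacetime dimension at least four. The Hausdorff boundaries over a given Cauchy surface are exactly its monotone images. The boundaries without minimal points are exactly the connected, locally connected, second countable, locally compact sober spaces with no non-empty compact locally closed subset. As an application, we decide Harris's conjecture on invariance of spatial topology for globally hyperbolic spacetimes. Its first half holds, while its second half fails even for a metric on $\R^4$ whose future and past boundaries are those of Minkowski space.
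\end{abstract}

\section{Introduction}\label{intro}

The causal boundary of Geroch, Kronheimer and Penrose \cite{gkp} supplies ideal endpoints for the endless timelike curves of a spacetime, using only the chronological relation. It has been computed for several families of metrics. Spacelike boundaries of multiply warped products are manifolds \cite{ha00,mu}. The boundaries of standard static and stationary spacetimes are described by Busemann functions and need not be Hausdorff \cite{fh,fhs}. Much less is known about the inverse questions: which spaces are causal boundaries, and what does the boundary say about the spacetime? We know of no earlier characterization that addresses the first question.

Concerning the second, Harris \cite[Section 1]{ha04} proposed what he called a ``vague conjecture''. A spacetime has \emph{invariance of spatial topology} if all its properly embedded achronal spacelike hypersurfaces are homeomorphic. He conjectured that this property fails when the causal boundary is substantially spacelike, and that it holds when the boundary resembles a null cone both in the future and in the past. The property is known to hold for Minkowski space, for standard static spacetimes, and in the presence of an omniscient foliation by timelike curves (see \cite{ha04,hl}).

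In this paper we answer the first question for two classes of globally hyperbolic spacetimes of dimension at least four. The first class consists of those with a Hausdorff spacelike future boundary, such as de Sitter space. We show that the possible boundaries are the monotone images of the Cauchy surface (Theorem \ref{haus}). For instance, a universe with Cauchy surface $S^3$ can end in a Hilbert cube, but not in a circle. The second class consists of the spacetimes whose future boundary has no minimal point, such as Minkowski space. Here we obtain an intrinsic characterization (Theorem \ref{null}). A refinement of that result refutes the second half of Harris's conjecture, even if ``resembles a null cone'' is taken to mean ``is isomorphic to the boundary of Minkowski space'' (Theorem \ref{harris}). All our metrics are smooth. No field equation or energy condition is imposed on them.

The connection between causality and domain theory goes back to Martin and Panangaden \cite{mp}, and Minguzzi \cite{mi26} identified the future causal completion with a round-ideal completion. We use ideals in the opposite direction. We present the prescribed space as the space of ideals of a transitive relation on $\omega$, following de Brecht, Pauly and Schr\"oder \cite{bps}, and build the metric so that every endless timelike curve collects an ideal. The metric allows fast travel only along thin corridors. A Riemannian precedent for this device, and for Theorem \ref{haus}, is the work of Ferry and Okun \cite{fo} on monotone images of manifolds as Gromov--Hausdorff limits.

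The next section fixes terminology. In Section \ref{nec} we find conditions that every boundary satisfies and compare the usual topologies on it. Section \ref{slabs} contains the tools for constructing metrics, which are applied to Hausdorff boundaries in Section \ref{sec-haus}. In Section \ref{cover} we map manifolds to spaces of ideals, in preparation for the main construction in Section \ref{sec-null}. Harris's conjecture is treated in Section \ref{sec-harris}.

\section{Preliminaries}\label{prel}

Compactness includes no separation axiom. A space is \emph{locally compact} if every point has a base of compact neighbourhoods. It is \emph{sober} if every irreducible closed set is the closure of a unique point. A set is \emph{locally closed} if it is the intersection of an open set and a closed set. We write $x\sqsubseteq y$ for $x\in\cl\{y\}$. Open sets are upper sets for this order. The frontier of $A$ is denoted by $\fr A$.

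In a locally compact, locally connected space every point has a base of compact connected neighbourhoods: if $x\in V\subseteq K$ with $V$ open and connected and $K$ compact, take $K\cap\cl V$. Taking finite unions, we get the same for compact connected sets in place of points.

An \emph{ideal} of a transitive relation $\prec$ is a non-empty lower set in which any two elements have a common $\prec$-upper bound. For a transitive relation $\prec$ on $\omega$, the space $\Idl$ of ideals has the base of sets $[c]=\{x\mid c\in x\}$, and $\sqsubseteq$ is inclusion. Every second countable locally compact sober space is quasi-Polish \cite{br}, and every quasi-Polish space is homeomorphic to some $\Idl$ \cite[Theorem 11]{bps}. Two facts follow directly from the definitions.
\begin{itemize}
\item[(I1)] If $V$ is an open neighbourhood of $x\in\Idl$, then every finite subset of $x$ has a $\prec$-upper bound $c\in x$ with $[c]\subseteq V$.
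\item[(I2)] Suppose that $\Lambda\subseteq\omega$ is non-empty and any two of its elements have a $\prec$-upper bound in $\Lambda$. Then $\Lambda$ generates an ideal $x\supseteq\Lambda$, and the sets $[c]$, $c\in\Lambda$, form a neighbourhood base at $x$.
\end{itemize}

Manifolds are smooth, Hausdorff, second countable and without boundary. \emph{All spacetimes are connected and globally hyperbolic.} We refer to \cite{mi19} for causality theory and write $\ll$ and $\leq$ for the chronological and causal relations. By \cite{bs} we may write $M=\R\times\Sigma$, where the level sets of the first coordinate $t$ are spacelike Cauchy surfaces and the lines $\R\times\{y\}$ are timelike. We call these lines \emph{static}.

A \emph{ray} is a future-inextendible causal curve, parametrized by $t$. For compact $S$ and $T\in\R$, the set $J^+(S)\cap\{t\leq T\}$ is compact. We also use the limit curve theorem: causal curves that start at a fixed point and reach times tending to infinity have a subsequence converging locally uniformly to a ray.

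The indecomposable past sets of $M$ are the ideals of $\ll$. The terminal ones, or \emph{TIPs}, are those on which $t$ is unbounded. The past $I^-(\gamma)$ of any ray is a TIP, and every TIP is the past of a timelike ray \cite{gkp}.

\begin{definition}
The \emph{future causal boundary} $\bd M$ is the set of TIPs, with the topology whose base consists of the sets $U_p=\{P\mid p\in P\}$, $p\in M$. The \emph{endpoint map} $e\colon\Sigma\to\bd M$ sends $y$ to the past of $\R\times\{y\}$.
\end{definition}

The order $\sqsubseteq$ on $\bd M$ is inclusion, which is the usual causal order of the boundary. The boundary is \emph{spacelike} if no TIP properly contains another, that is, if $\bd M$ is $T_1$. The past boundary is defined dually.

\section{Topological properties of causal boundaries}\label{nec}

We start with the restrictions on $\bd M$. The first lemma is a variant of known compactness results (cf.\ \cite{fh,mu}). Let $K_p$ be the set of TIPs that contain the past of some ray starting at $p$.

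\begin{lemma}\label{compact}
The set $K_p$ is compact, and $U_p\subseteq K_p\subseteq U_r$ for all $r\ll p$.
\end{lemma}

\begin{proof}
The rays starting at $p$ form a compact space under locally uniform convergence. The map $\gamma\mapsto I^-(\gamma)$ is continuous, since $I^-(\gamma)\in U_r$ means that $\gamma$ meets $I^+(r)$. The set $K_p$ is the upward closure of its image, so it is compact. If $p\in I^-(\gamma)$, then some ray starting at $p$ has the same tail as $\gamma$. This gives $U_p\subseteq K_p$, and the other inclusion is clear.
\end{proof}

\begin{lemma}\label{frontier}
Let $C\subseteq\bd M$ be closed and let $F\subseteq M$ be finite. Suppose that $\bigcup C$ meets $\fr I^+(F)$ at arbitrarily late times. Then some member of $C$ lies in $\bigcup_{p\in F}K_p\setminus\bigcup_{p\in F}U_p$.
\end{lemma}

\begin{proof}
Take $r_k\in P_k\in C$ with $r_k\in\fr I^+(F)=J^+(F)\setminus I^+(F)$ and $t(r_k)\to\infty$. Along a subsequence, causal curves from one $p\in F$ to $r_k$ converge to a ray $\gamma$. These curves avoid the open set $I^+(F)$, and hence so does $\gamma$. Thus $P=I^-(\gamma)$ lies in $K_p$ and contains no point of $F$. Every point of $P$ belongs to $P_k$ for all large $k$ in the subsequence, so $P\in C$.
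\end{proof}

\begin{theorem}\label{necessary}
The space $\bd M$ is non-empty, connected, locally connected, second countable, locally compact and sober. Every compact locally closed subset of $\bd M$ is closed.
\end{theorem}

\begin{proof}
The sets $U_p$ with $p$ in a countable dense subset of $M$ form a base. Local compactness follows from Lemma \ref{compact}, and $\bd M$ is clearly $T_0$. Let $C$ be closed and irreducible, and put $P=\bigcup C$. If $p,q\in P$, then $C$ meets $U_p\cap U_q$, so $P$ contains an upper bound of $p$ and $q$. Hence $P$ is a TIP. It lies in $U_p$ iff $C$ meets $U_p$, so $C=\cl\{P\}$.

The set $e^{-1}(U_p)$ is the projection of $I^+(p)$ to $\Sigma$, so it is non-empty, open and connected. Hence $e$ is continuous with dense image. It follows that $\bd M$ and each $U_p$ have dense connected subsets, and are therefore connected.

Finally, let $K=C\cap U$ be compact, where $C=\cl K$ and $U$ is open. By Lemma \ref{compact} there is a finite $F\subseteq M$ with
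\[
K\subseteq\bigcup_{p\in F}U_p\subseteq\bigcup_{p\in F}K_p\subseteq U.
\]
Suppose that $I^-(\gamma)\in C\setminus U$ for a timelike ray $\gamma$. Then $\gamma$ avoids $I^+(F)$. Since $I^-(\gamma)\in\cl K$, every point $r$ of $\gamma$ belongs to some $P\in K$. This $P$ also contains a point of $F$. So there is a timelike curve in $P$ from $r$ into $I^+(F)$, and it meets $\fr I^+(F)$ no earlier than $t(r)$. Lemma \ref{frontier} now gives a member of $C\cap U=K$ outside $\bigcup_{p\in F}U_p$, a contradiction. Thus $K=C$.
\end{proof}

Two other topologies on the set of TIPs are in common use. In the \emph{chronological topology} \cite{ha00,ha04}, a set is closed if it contains all chronological limits of its sequences. Here $P$ is a chronological limit of $(P_k)$ if $P\subseteq\liminf P_k$ and $P$ is a maximal indecomposable past set in $\limsup P_k$. Such limits of TIPs are again TIPs \cite[Section 2b]{ha04}. The metrizable \emph{closed limit topology} \cite{be,cfh,mu} is generated by the conditions $\cl P\cap O\neq\emptyset$ and $\cl P\cap K=\emptyset$, where $O\subseteq M$ is open and $K\subseteq M$ is compact. Both topologies can be recovered from ours.

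\begin{proposition}\label{topologies}
\begin{enumerate}
\item A TIP $P$ is a chronological limit of $(P_k)$ iff $P_k\to P$ in $\bd M$ and $P$ is maximal among the cluster points of $(P_k)$. In particular, on a spacelike boundary the chronological topology is that of $\bd M$.
\item The closed limit topology is generated by the open subsets of $\bd M$ and the complements of its compact upper subsets.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a TIP $P$, the inclusion $P\subseteq\liminf P_k$ says that $P$ is a limit, and $P\subseteq\limsup P_k$ says that it is a cluster point. An ideal containing a TIP is a TIP.

(2) The conditions $\cl P\cap O\neq\emptyset$ generate the topology of $\bd M$. Suppose that $\cl P\cap K=\emptyset$. Cover $K$ by finitely many sets $I^+(p)$, where each $p$ has some $r\ll p$ with $r\notin P$. Then $P$ lies in none of the compact upper sets $K_p$, and the closure of any TIP with this property misses $K$.

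Conversely, let $Q$ be a compact upper set with $P\notin Q$. Every $P'\in Q$ contains points $r\ll p$ with $r\notin P$, and then $p\notin\cl P$. Finitely many of these sets $U_p$ cover $Q$. The corresponding finite set $K$ of points $p$ misses $\cl P$ and meets every member of $Q$.
\end{proof}

Thus a homeomorphism between two boundaries preserves the causal order and both of these topologies.

\section{Constructing metrics slab by slab}\label{slabs}

Let $(\Sigma,h)$ be a complete connected Riemannian manifold with distance $d$. A \emph{speed function of length} $m\in\omega$ is a bounded smooth function $v\colon(-\infty,m]\times\Sigma\to(0,\infty)$ that equals $1$ for $t\leq0$ and is constant for $t$ near $m$. We associate with it the metric
\[
g=-dt^2+v^{-2}h.
\]
A curve $t\mapsto(t,\gamma(t))$ is causal iff $|\dot\gamma|_h\leq v$.

The union of an increasing sequence of speed functions with lengths tending to infinity defines a metric on $\R\times\Sigma$. Its slices are Cauchy surfaces, since $h$ is complete and $v$ is bounded on each $\{t\leq m\}$. Causal relations between points of $\{t\leq m\}$ are not affected by later extensions. We write
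\[
J_m(S)=\{y\mid(m,y)\in J^+(S)\},\qquad I_m(p)=\{y\mid(m,y)\in I^+(p)\}.
\]
These sets increase with $m$, because static lines are timelike.

Let $\rho_1,\dots,\rho_r$ be piecewise smooth paths in $\Sigma$. A pair $(x,y)$ is \emph{admissible} if there are points $x=x_0,\dots,x_r=y$ such that, for each $j$, either $x_j=x_{j-1}$, or $x_{j-1}=\rho_j(\tau)$ and $x_j=\rho_j(\tau')$ for some $\tau\leq\tau'$. In the latter case we say that the point is \emph{picked up} by $\rho_j$.

\begin{lemma}[Transport]\label{transport}
Let $v$ have length $m$, let $\mathcal H$ be a finite family of compact subsets of $\Sigma$, and let $\varepsilon>0$. Then $v$ has an extension of length $m'=m+r$ with the following properties.
\begin{enumerate}
\item $(m,\rho_j(0))\ll(m',\rho_j(1))$ for all $j$.
\item If $x\in H\in\mathcal H$ and $(m,x)\leq(m',y)$, then there is an admissible pair $(x',y')$ with $x'\in H$, $d(x,x')<\varepsilon$ and $d(y,y')<\varepsilon$.
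\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta>0$. Parametrize $\rho_j$ smoothly by $t\in[m+j-1,m+j]$, so that it is constant near both ends. On this slab put $v=\beta_0(t)+w(t,x)$. Here $\beta_0>0$ continues the previous constant value, is constant near $m+j$, and has integral less than $\eta$. The function $w\geq0$ has compact support in
\[
\{m+j-1<t<m+j,\ d(x,\rho_j(t))<\eta\}
\]
and satisfies $w(t,\rho_j(t))\geq|\dot\rho_j(t)|$. Then $t\mapsto(t,\rho_j(t))$ is timelike, which gives (1).

Consider a causal curve crossing the slab. If it avoids the support of $w$, it moves by less than $\eta$. Otherwise let $\tau\leq\tau'$ be the first and last times at which it meets the support. Then it starts within $2\eta$ of $\rho_j(\tau)$ and ends within $2\eta$ of $\rho_j(\tau')$.

Suppose that (2) failed for a sequence of values $\eta\to0$. The positions of the offending curves at integer times stay bounded. A subsequence of them converges to a sequence $x_0,\dots,x_r$ as in the definition of admissibility, with $x_0\in H$. This is a contradiction.
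\end{proof}

\begin{lemma}[Spreading]\label{spread}
Let $v$ have length $m$, let $\delta,\varepsilon>0$, and let $\chi\colon\Sigma\to[0,1]$ be smooth. Then $v$ has an extension of length $m+1$ with the following properties.
\begin{enumerate}
\item $(m,x)\ll(m+1,y)$ whenever $x$ and $y$ are joined by a path of length at most $\delta$ on which $\chi=1$.
\item If $(m,x)\leq(m+1,y)$, then $d(x,y)<\delta+\varepsilon$. If moreover $\chi$ vanishes on the $\varepsilon$-ball about $x$, then $d(x,y)<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=\beta_0(t)+\beta(t)\chi(x)$, with $\beta_0$ as above and $\int\beta_0<\varepsilon$. Take $\beta\geq0$ with compact support in $(m,m+1)$ and $\int\beta=\delta$.
\end{proof}

The next lemma will identify the boundaries of the resulting spacetimes. Fix a countable dense subset $D$ of $\{t>0\}$.

\begin{lemma}\label{criterion}
Let $X$ be sober, and let $F$ assign a point of $X$ to every timelike ray of $M$. Assume the following.
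\begin{itemize}
\item[(C1)] For all $p\ll q$ in $D$ there is an open $V_{pq}\subseteq X$ such that, for all $\gamma$,
\[
q\in I^-(\gamma)\ \Longrightarrow\ F(\gamma)\in V_{pq}\ \Longrightarrow\ p\in I^-(\gamma).
\]
\item[(C2)] For every $\gamma$ and every open $V\ni F(\gamma)$ there is $p\in I^-(\gamma)$ such that $p\in I^-(\gamma')$ implies $F(\gamma')\in V$.
\item[(C3)] For every $x\in X$ and every open $V\ni x$ there is $\gamma$ with $F(\gamma)\in V$ and $F(\gamma)\sqsubseteq x$.
\end{itemize}
Then $I^-(\gamma)\mapsto F(\gamma)$ is a homeomorphism $\bd M\to X$.
\end{lemma}

\begin{proof}
By (C2), $I^-(\gamma)\subseteq I^-(\gamma')$ implies $F(\gamma)\sqsubseteq F(\gamma')$. So we obtain a well-defined map $\iota$, which is continuous by (C2). By (C1), $U_r$ is the preimage of $\bigcup\{V_{pq}\mid r\ll p\ll q\}$. Hence $\iota$ is an embedding.

Let $x\in X$. By (C3), the closed set $\iota^{-1}(\cl\{x\})$ meets $\iota^{-1}(V)$ iff $x\in V$. It is therefore irreducible, and equals $\cl\{P\}$ for some $P$ by Theorem \ref{necessary}. The points $\iota(P)$ and $x$ have the same neighbourhoods, so they coincide.
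\end{proof}

\section{Hausdorff boundaries}\label{sec-haus}

By Proposition \ref{topologies}, $\bd M$ is Hausdorff iff the boundary is spacelike and Hausdorff in the chronological topology. A locally compact Hausdorff space $X$ is a \emph{monotone image} of $\Sigma$ if there is a proper continuous surjection $f\colon\Sigma\to X$ with connected fibres. In that case $X$ is Polish and locally connected, and preimages of connected open sets are connected.

\begin{theorem}\label{haus}
Let $\Sigma$ be a connected manifold of dimension at least three, and let $X$ be a Hausdorff space. Then $X$ is homeomorphic to the future boundary of a spacetime with Cauchy surface $\Sigma$ iff $X$ is a monotone image of $\Sigma$.
\end{theorem}

\begin{proof}
Suppose that $\bd M$ is Hausdorff. If $e$ is not proper, then there are $y_k\to\infty$ with $e(y_k)\to P$. Fix $p\in P$. After dropping finitely many terms, the closed set $C=\{P\}\cup\{e(y_k)\mid k\in\omega\}$ lies in $U_p$. The static line over $y_k$ crosses $\fr I^+(p)$ at some time $t_k$. Since $J^+(p)\cap\{t\leq T\}$ is compact, $t_k\to\infty$. This contradicts Lemma \ref{frontier}.

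So $e$ is proper. Its image is dense and closed, so $e$ is onto. For a TIP $P$, choose decreasing relatively compact sets $U_{p_k}$ forming a neighbourhood base at $P$. Then $e^{-1}(P)$ is the decreasing intersection of the compact connected sets $\cl e^{-1}(U_{p_k})$, and so it is connected.

Conversely, let $f\colon\Sigma\to X$ be as in the definition. Fix a complete Riemannian metric on $\Sigma$ and a complete metric $\varrho$ on $X$. List the pairs $(p_k,q_k)\in D^2$, each infinitely often. Choose increasing closed balls $B_k$ exhausting $\Sigma$, with $q_k\in\R\times B_k$.

At stage $k$ we have a speed function of length $m_k$ and a number $\varepsilon_k>0$, starting from $m_0=0$ and $\varepsilon_0=1$. Put $H_k=J_{m_k}(\{0\}\times B_k)$. We ensure that $m_{k+1}>m_k$, that $\varepsilon_{k+1}\leq\varepsilon_k/2$, and that
\begin{equation}\label{step}
x\in H_k,\quad (m_k,x)\leq(m_{k+1},y)\quad\Longrightarrow\quad\varrho(f(x),f(y))<\varepsilon_k.
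\end{equation}
Write $p,q,m$ for $p_k,q_k,m_k$. Unless $t(q)<m$ and $p\ll q$, we just apply Lemma \ref{spread} with $\chi=0$ and small $\varepsilon$.

In the remaining case put $A=I_m(p)$ and $B=J_m(q)$. Then $A$ is open, $B$ is compact, and $B\subseteq A\cap H_k$. Cover $f(B)$ by finitely many relatively compact connected open sets $O_i$ of diameter less than $\varepsilon_k/2$, each meeting $f(B)$. Choose $\eta>0$ so that the closed $2\eta$-neighbourhood $Z$ of $f(B)$ lies in $\bigcup O_i$. Then $E=f^{-1}(Z)$ is compact. Choose $\delta>0$ such that
\[
\varrho(f(x),f(x'))<\min(\eta,\varepsilon_k/4)
\]
whenever $d(x,x')<3\delta$ and $x\in H_k\cup\bigcup f^{-1}(O_i)$.

Let $\{b_j\}\subseteq E$ be a finite $\delta$-net. For each $b_j\notin A$, take a path from $B$ to $b_j$ inside one of the connected sets $f^{-1}(O_i)$. Cutting it just after its last point in $B$, we get a path $\rho_j$ in $f^{-1}(O_i)\setminus B$ from a point of $A$ to $b_j$. Since $\dim\Sigma\geq3$, we may perturb these paths to be pairwise disjoint.

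Apply Lemma \ref{transport} with $\mathcal H=\{H_k,B\}$, and then Lemma \ref{spread} with $\chi=1$, both with $\varepsilon<\delta$. Let $m_{k+1}$ be the new length. By disjointness, the two points of an admissible pair are equal or lie on one path $\rho_j$. This gives \eqref{step}. No point of $B$ is picked up. Hence
\begin{equation}\label{pairh}
\varrho(f(y),f(B))<\eta\ \text{ for all }y\in J_{m_{k+1}}(q),\qquad E\subseteq I_{m_{k+1}}(p).
\end{equation}
Put $V_{pq}=\{x\mid\varrho(x,f(B))<2\eta\}$, and require $\varepsilon_{k+1}\leq\eta/2$.

Consider a timelike ray $t\mapsto(t,\gamma(t))$ in the resulting spacetime. We have $\gamma(m_k)\in H_k$ for all large $k$. By \eqref{step}, the limit $F(\gamma)=\lim f(\gamma(m_k))$ exists, and it depends only on the tail of $\gamma$. Moreover, $F(\gamma)$ is within $2\varepsilon_k$ of $f(\gamma(m_k))$ as soon as $\gamma(m_k)\in H_k$.

This estimate gives (C2), with $p=(m_k,\gamma(m_k))$ for large $k$. Together with the first half of \eqref{pairh}, it also gives the first implication in (C1). If $F(\gamma)\in V_{pq}$, then $\gamma(m_l)\in E$ for large $l$, so $p\in I^-(\gamma)$ by the second half of \eqref{pairh}. Finally, $F$ takes the value $f(y)$ on the static line over $y$, which gives (C3). Lemma \ref{criterion} completes the proof.
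\end{proof}

Walsh \cite{wa} proved that a map from a compact connected PL manifold of dimension at least three to a compact connected ANR is homotopic to a monotone surjection iff it is onto on fundamental groups. Since smooth manifolds are triangulable, we obtain the following.

\begin{corollary}
Let $\Sigma$ be a closed connected manifold of dimension at least three. A compact connected ANR $X$ is the future boundary of a spacetime with Cauchy surface $\Sigma$ iff some map $\Sigma\to X$ is onto on fundamental groups. In particular, for $\Sigma=S^3$ exactly the simply connected ones occur. \qed
\end{corollary}

\section{Manifolds over a space of ideals}\label{cover}

Here we construct the manifolds used in the next section. The first lemma is the classical chain argument, written for ideals. See \cite{mw} for a point-free version.

\begin{lemma}\label{paths}
If $X=\Idl$ is locally connected, then every connected open $W\subseteq X$ is path-connected.
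\end{lemma}

\begin{proof}
Let $x,y\in W$. A \emph{subdivision} consists of numbers $0=t_0<\dots<t_r=1$, points $x=x_0,\dots,x_r=y$, and, for each interval $[t_{i-1},t_i]$, a connected open set $V_i$ and a label $c_i$ with
\[
x_{i-1},x_i\in V_i\subseteq[c_i]\subseteq W.
\]
Since $W$ is connected and locally connected, a subdivision exists.

Given the $k$th subdivision, we refine each of its intervals. By (I1), $V_i$ is covered by connected open sets $V\subseteq V_i\cap[c]$ with $c_i\prec c$. Join $x_{i-1}$ to $x_i$ by a finite chain of such sets, and subdivide the interval accordingly. By (I1) again, we may arrange that the first label is above all elements $\leq k$ of $x_{i-1}$, and that the last label is above all elements $\leq k$ of $x_i$.

For $\tau\in[0,1]$, take nested intervals containing $\tau$, one from each subdivision. Their labels form a $\prec$-chain, which generates a point $\alpha(\tau)\in W$. If $\tau$ is a division point, then both choices of intervals generate the point assigned to $\tau$. So $\alpha$ is well defined and joins $x$ to $y$.

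Let $c\in\alpha(\tau)$. For large $k$, the one or two intervals of the $k$th subdivision that contain $\tau$ have labels above $c$. Their union is a neighbourhood of $\tau$ which $\alpha$ maps into $[c]$. Thus $\alpha$ is continuous.
\end{proof}

Call a continuous map $\varphi$ from a manifold $N$ to $X$ \emph{ample} if, for every non-empty connected open $W\subseteq X$, the set $\varphi^{-1}(W)$ is connected and not relatively compact.

\begin{lemma}\label{surface}
Let $X$ be non-empty, connected, locally path-connected and second countable. In every dimension at least two there is a connected manifold $N$ with an ample map $\varphi\colon N\to X$.
\end{lemma}

\begin{proof}
It suffices to construct a surface, which can then be multiplied by a Euclidean space. Take a countable base $\mathcal B$ of connected open sets that contains all connected finite unions of its members. Any two points of a connected open set $W$ then lie in a member of $\mathcal B$ contained in $W$.

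By a countable closure argument, there are a countable dense set $Y\subseteq X$ and paths $\alpha_i\colon[0,1]\to X$, $i\in\omega$, with two properties. Each $\alpha_i$ maps the dyadic rationals into $Y$. Whenever $W\in\mathcal B$ and $y,y'\in Y\cap W$, infinitely many $\alpha_i$ run from $y$ to $y'$ inside $W$.

Let $\kappa\colon\R\to[0,1]$ be the Cantor function, extended by constants. On a copy $P_i$ of $\R^2$ put $\varphi(u,u')=\alpha_i(\kappa(u))$. A \emph{strip} of $P_i$ is a set $G\times\R$, where $G$ is a component of the complement of the Cantor set in $\R$. The strips have dense union, and on each of them $\varphi$ is constant with value in $Y$.

Enumerate the pairs of strips that lie in different planes and have the same value. For the $k$th pair, form a connected sum along two round discs, one in each strip, both contained in $\{k<u'<k+1\}$. The discs are disjoint and locally finite in each plane. So we obtain a smooth surface $N$, on which $\varphi$ is continuous. Every strip and every plane stays connected after the discs are removed.

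Let $W$ be non-empty, open and connected. Then $\varphi^{-1}(W)$ contains a strip, so it is not relatively compact. Each of its components is open, so it meets and hence contains a strip. Given two strips with values $y,y'\in W$, choose a further plane $P_i$ such that $\alpha_i$ runs from $y$ to $y'$ inside $W$. This plane lies in $\varphi^{-1}(W)$ and is glued to both strips. Hence $\varphi^{-1}(W)$ is connected. The case $W=X$ shows that $N$ is connected.
\end{proof}

\section{Boundaries without minimal points}\label{sec-null}

Let $\cN$ be the class of non-empty, connected, locally connected, second countable, locally compact sober spaces that have no non-empty compact locally closed subset.

\begin{theorem}\label{null}
Let $n\geq3$. A space $X$ is homeomorphic to the future boundary of an $(n+1)$-dimensional spacetime without minimal TIPs iff $X\in\cN$.
\end{theorem}

Necessity follows from Theorem \ref{necessary}. A non-empty compact locally closed set would be closed. It would then contain a minimal non-empty closed set, that is, a minimal TIP.

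Conversely, a space in $\cN$ has no minimal point, since such a point would form a compact closed set. By Lemmas \ref{paths} and \ref{surface}, sufficiency therefore reduces to the following more precise statement.

\begin{proposition}\label{main}
Let $X\in\cN$, let $N$ be a complete connected Riemannian manifold of dimension at least two, and let $\varphi\colon N\to X$ be ample. Give $\Sigma=N\times\R$ the product metric $h$, and let $\pi\colon\Sigma\to N$ be the projection. Then there are a spacetime $M=(\R\times\Sigma,-dt^2+v^{-2}h)$, with $v=1$ for $t\leq0$ and with Cauchy slices, and a homeomorphism $\iota\colon\bd M\to X$ such that $\iota\circ e=\varphi\circ\pi$.
\end{proposition}

The proof occupies most of this section. We identify $X$ with some $\Idl$. The second coordinate $s$ of $\Sigma$ is called the \emph{height}, and $d$ denotes distance both in $\Sigma$ and in $N$. The absence of compact locally closed sets is used only in the next lemma.

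\begin{lemma}\label{low}
Let $Q\subseteq W\subseteq X$, with $Q$ compact and $W$ open. Suppose that each $x\in W\setminus Q$ is given an open neighbourhood $G_x$. Then there are finitely many points $x_j\in W\setminus Q$ and compact connected neighbourhoods $C_j\subseteq G_{x_j}$ of them whose interiors cover $Q$.
\end{lemma}

\begin{proof}
Let $y\in Q$. If $\cl\{y\}\cap W\subseteq Q$, then $\cl\{y\}\cap W=\cl\{y\}\cap Q$ is non-empty, compact and locally closed. So there is $x\sqsubseteq y$ in $W\setminus Q$. Every open neighbourhood of $x$ contains $y$. Now use the compactness of $Q$.
\end{proof}

We move points between lines $\{z\}\times\R$ by lifting them above everything constructed so far. Suppose that we are given the following data:
\begin{itemize}
\item points $a_j,b_j\in\Sigma$, $1\leq j\leq r$, with $\pi a_i\neq\pi b_j$ for all $i,j$;
\item a finite set $T\subseteq N$ containing all $\pi a_j$ and $\pi b_j$;
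\item paths $\alpha_j$ in $N$ from $\pi a_j$ to $\pi b_j$ that contain no other points of $T$;
\item a bound $L$ for all $|s(a_j)|$ and $|s(b_j)|$.
\end{itemize}
The \emph{link} $\rho_j$ consists of three segments. It goes from $a_j$ along $\{\pi a_j\}\times\R$ to height $\pm(L+j)$, follows $\alpha_j$ at that height, and returns along $\{\pi b_j\}\times\R$ to $b_j$. The sign is $+$ iff $s(b_j)\geq0$.

Since $\dim N\geq2$, the path $\alpha_j$ can be chosen inside any connected open set containing its endpoints.

\begin{lemma}\label{links}
Let $(x,y)$ be admissible for these links, with $|s(x)|\leq L$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\pi y=\pi x$ and $|s(y)|\leq|s(x)|$.
\item[(b)] The point $x$ lies on the first segment of a link. Moreover, for some $k$ with $\pi a_k=\pi x$, either $\pi y\in\{\pi a_k,\pi b_k\}$, or $\pi y\in\alpha_k$ and $|s(y)|>L$.
\end{itemize}
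\end{lemma}

\begin{proof}
Before the $j$th step, the current point has $|s|<L+j$. So $\rho_j$ can pick it up only on the first or the last segment. On a last segment its projection, which is in $T$, does not change, and $|s|$ does not increase. If it is picked up only on last segments, we get (a).

Otherwise consider the first time it is picked up on a first segment, say by $\rho_j$. It has not moved before, since $\pi a_j$ differs from every $\pi b_i$. After this step (b) holds with $k=j$.

Later moves along last segments preserve (b), because $\alpha_k\cap T=\{\pi a_k,\pi b_k\}$. If the point is later picked up on the first segment of $\rho_l$, then $\pi a_l\in\alpha_k\cap T$. Hence $\pi a_l=\pi a_k$, and (b) holds with $l$ in place of $k$.
\end{proof}

We next describe the finite information kept during the construction.

\begin{definition}\label{state}
Fix a speed function of length $m$.
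\begin{enumerate}
\item A \emph{promise} is a pair $(S,V)$, with $S\subseteq\{t\leq m\}$ non-empty and compact and $V\subseteq X$ open. Its \emph{shadow} is the compact set $\Sh(S)=\pi J_m(S)$. Some promises are marked as \emph{cells}. A cell has a \emph{label} $c\in\omega$, and $V=[c]$.
\item A \emph{token} is a pair $(a,C)$, with $a\in\Sigma$ and $C\subseteq X$ compact and connected, such that $\varphi(\pi a)\in C$. Its \emph{site} is $\pi a$.
\item A \emph{commitment} is a pair $(p,Q)$, with $t(p)\leq m$ and $Q\subseteq X$ non-empty and compact, together with finitely many tokens. Each of these tokens $(a,C)$ satisfies $a\in I_m(p)$ and $C\not\subseteq Q$, and the interiors of the sets $C$ cover $Q$.
\end{enumerate}
A \emph{state} consists of a speed function and finitely many promises and commitments, such that all tokens have distinct sites and the following holds.
\begin{itemize}
\item[(V)] For every promise $(S,V)$ we have $\varphi(\Sh(S))\subseteq V$, and $C\subseteq V$ for every token $(a,C)$ with $\pi a\in\Sh(S)$.
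\end{itemize}
\end{definition}

A promise will force every ray that meets $J^+(S)$ to end in $V$. A commitment will force every ray that ends in $\inte Q$ to enter $I^+(p)$. Promises and pairs $(p,Q)$ are never withdrawn, but tokens are repeatedly replaced.

For $z\in N$, intersect the sets $V$ over all promises whose shadow contains $z$. Let $W(z)$ be the component of $\varphi(z)$ in this intersection, with $W(z)=X$ if there are no such promises. This is a connected open set, and (V) gives $C\subseteq W(\pi a)$ for every token $(a,C)$.

\begin{lemma}\label{dispatch}
Let a state of length $m$ be given. Let $a_1,\dots,a_r\in\Sigma$, and let $C_j\subseteq W(\pi a_j)$ be compact connected sets with non-empty interior. Then there are an extension of some length $m'$ and new tokens $(b_j,C_j)$ with the following properties.
\begin{enumerate}
\item $(m,a_j)\ll(m',b_j)$. The new sites are distinct, differ from the old ones, and avoid any prescribed compact subset of $N$.
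\item Condition (V) holds for the old and the new tokens. The site $\pi b_j$ lies in the new shadow of $S$ only if $\pi a_j$ lay in the old one.
\item Suppose that $B\subseteq\Sigma$ is a prescribed compact set that misses the upward half-lines $\{\pi a_j\}\times[s(a_j),\infty)$, and that $U$ is a prescribed open neighbourhood of $\pi B$. Then $\pi J_{m'}(\{m\}\times B)\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi$ is ample, we can choose distinct points $z_j\in\varphi^{-1}(\inte C_j)$ outside the prescribed compact set, all shadows, all sites and all $\pi a_i$. Put $b_j=(z_j,0)$. Let $T$ consist of the sites and the points $\pi a_j$ and $z_j$. Choose $\alpha_j$ in the connected open set $\varphi^{-1}(W(\pi a_j))$. Take $L$ large enough to bound $|s|$ on $B$ and on all sets $J_m(S)$ as well. Apply Lemma \ref{transport} to the links and these compact sets.

Let $(S,V)$ be a promise. By Lemma \ref{links}, its new shadow lies in the $\varepsilon$-neighbourhood of the compact set
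\[
\Sh(S)\cup\bigcup\{\alpha_k\mid\pi a_k\in\Sh(S)\},
\]
where $\Sh(S)$ is the old shadow. This set is mapped into $V$ by $\varphi$. Its only points in $T\setminus\Sh(S)$ are the $z_k$ with $\pi a_k\in\Sh(S)$, and for these $C_k\subseteq W(\pi a_k)\subseteq V$. For small $\varepsilon$, its $\varepsilon$-neighbourhood has the same properties. This proves (2).

For $x\in B$ only case (a) of Lemma \ref{links} is possible. This gives (3) for small $\varepsilon$.
\end{proof}

We use this lemma to \emph{split} a commitment $(p,Q)$. Suppose that, for each of its tokens $(a,C)$ and each $x\in\inte C\setminus Q$, we prescribe an open neighbourhood $G(a,x)$ of $x$. Apply Lemma \ref{low} with $W$ the union of the sets $\inte C$, and then Lemma \ref{dispatch}. Discard the old tokens.

The result is a new family of tokens for $(p,Q)$. Each new token $(b,C')$ has a \emph{parent} $(a,C)$, with $(m,a)\ll(m',b)$ and
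\[
x\in C'\subseteq C\cap G(a,x)\quad\text{for some }x\in\inte C\setminus Q.
\]
Several commitments can be split at once.

The construction uses four operations, which are described in the next four lemmas. Let $B_k$ be the closed ball of radius $k$ about a base point of $N$. A number $c$ is \emph{fit for} $z\in N$ if, for every promise $(S,V)$ with $z\in\Sh(S)$, we have $[c]\subseteq V$, and $c$ is $\prec$-above the label of this promise if it is a cell. By (I1), every point of $W(z)$ contains a number that is fit for $z$.

\begin{lemma}[Refinement]\label{refine}
Let $k\geq1$. Every state can be extended to one, of some length $m$, that contains the promise $(\{0\}\times B_k\times[-k,k],X)$ and finitely many new cells
\[
(\{m\}\times D_z\times[-L,L],\,[c_z])
\]
with the following properties.
\begin{enumerate}
\item The sets $D_z\times[-L,L]$ cover $J_m(S)$ for every earlier promise $(S,V)$, including the one just named.
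\item The set $D_z$ is a closed ball about $z$ of radius less than $1/k$. It meets the shadow of an earlier promise only if that shadow contains $z$. The label $c_z$ is fit for $z$ with respect to the earlier promises.
\item If $z\in B_k$, then $c_z$ is above all elements $\leq k$ of $\varphi(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the named promise. Split all commitments, taking $G(a,x)=[c]$ for some $c\in x$ that is fit for $\pi a$, and placing the new sites outside $B_k$. By Lemma \ref{dispatch}(2), every token $(a,C)$ now has a number $c$, fit for its site, with $C\subseteq[c]$.

Let $K$ be the union of all shadows, and let $L$ bound $|s|$ on all sets $J_m(S)$. If $z\in K$ is a site, let $c_z$ be the number just found. For other $z\in K$, choose $c_z\in\varphi(z)$ fit for $z$ and above all elements $\leq k$ of $\varphi(z)$.

Choose $D_z$ so small that (2) holds, $\varphi(D_z)\subseteq[c_z]$, and $D_z$ contains no site other than $z$. Finitely many of these balls cover $K$. Adding the corresponding cells preserves (V).
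\end{proof}

\begin{lemma}[Seeding]\label{seed}
Let $\emptyset\neq Q\subseteq V$, with $Q$ compact and $V$ open and connected. Every state can be extended to one that contains a promise $(\{p\},V)$ and a commitment $(p,Q)$, for some $p$.
\end{lemma}

\begin{proof}
Choose $z\in\varphi^{-1}(V)$ outside all shadows and sites. Put $a=(z,0)$ and $p=(m,a)$, and add the promise $(\{p\},V)$. Now $W(z)=V$. Lemma \ref{low} gives sets $C_j\subseteq V$, and Lemma \ref{dispatch} with $a_j=a$ gives the tokens.
\end{proof}

\begin{lemma}[Separation]\label{separate}
Let $p\ll q$ with $t(q)\leq m$. Every state of length $m$ can be extended to one that contains a commitment $(p,Q)$ and the promise $(\{q\},\inte Q)$, for some $Q$.
\end{lemma}

\begin{proof}
The compact set $B=J_m(q)$ lies in the open set $A=I_m(p)$. For $z\in\pi B$, choose a compact connected neighbourhood $C_z\subseteq W(z)$ of $\varphi(z)$. If $z$ is the site of a token $(a,C)$, require also $C\subseteq\inte C_z$. Take a finite set $Z\subseteq\pi B$, containing all sites in $\pi B$, such that the sets $\inte C_z$, $z\in Z$, cover $\varphi(\pi B)$. Put $Q=\bigcup_{z\in Z}C_z$.

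Apply Lemma \ref{low} with $W=\bigcup_{z\in Z}W(z)$. We get compact connected sets $C'_j\not\subseteq Q$ whose interiors cover $Q$, each contained in $W(z_j)$ for some $z_j\in Z$. Choose $a_j\in A$ on the line $\{z_j\}\times\R$, slightly higher than the highest point of $B$ on that line.

Let $U\subseteq\varphi^{-1}(\inte Q)$ be a relatively compact open neighbourhood of $\pi B$ that contains no site outside $\pi B$. Apply Lemma \ref{dispatch} to $a_j$, $C'_j$, $B$ and $U$, with the new sites outside $\cl U$. The new tokens make $(p,Q)$ a commitment.

The shadow of $\{q\}$ now lies in $U$. Every token $(a,C)$ with site in $U$ satisfies $C\subseteq\inte Q$. So the promise $(\{q\},\inte Q)$ can be added.
\end{proof}

\begin{lemma}[Capture]\label{capture}
Suppose that a state contains a commitment $(p,Q)$ and a promise $(S,V)$ with $V\subseteq Q$. Then it has an extension, of some length $m'$, with $J_{m'}(S)\subseteq I_{m'}(p)$.
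\end{lemma}

\begin{proof}
Let $(a_i,C_i)$ be the tokens of $(p,Q)$. First split all the other commitments. For $x\in Q$ let $G(a,x)$ be one of the sets $\inte C_i$ that contain $x$, and for $x\notin Q$ let it be $X$. Afterwards, each of their tokens $(a,C)$ satisfies $C\not\subseteq Q$, or $C\subseteq\inte C_i$ for some $i$.

Let $m$ be the current length and put $K=\Sh(S)$. By (V), $\varphi(K)\subseteq Q$, and every token with site in $K$ has $C\subseteq Q$. In particular, \emph{no $\pi a_i$ lies in $K$}. It also follows that $K$ is covered by open sets $G$, each of which has an index $i$ such that
\begin{equation}\label{good}
\varphi(G)\subseteq C_i,\qquad C\subseteq C_i\ \text{ for every token $(a,C)$ with }\pi a\in G.
\end{equation}
Choose $0<\delta<1/4$ so small that two conditions hold.
\begin{itemize}
\item For every promise $(S',V')$, the closed $3\delta$-neighbourhood of $\Sh(S')$ is mapped into $V'$ and contains no site outside $\Sh(S')$.
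\item Every ball of radius $3\delta$ whose centre is within $3\delta$ of $K$ lies in one of the sets $G$.
\end{itemize}
Let $L$ bound $|s|$ on all sets $J_m(S')$ and all points $a_i$. Put
\[
E=\{y\in\Sigma\mid d(\pi y,K)\leq3\delta,\ |s(y)|\leq L+1\},
\]
and let $\{b_j\}\subseteq E$ be a finite $\delta$-net. No $\pi b_j$ equals a site $\pi a_i$. Choose $i(j)$ so that \eqref{good} holds, with this index, for the $3\delta$-ball about $\pi b_j$.

Link $a_{i(j)}$ to $b_j$, with $\alpha_j\subseteq\varphi^{-1}(W(\pi a_{i(j)}))$. Here $T$ consists of all sites and all $\pi b_j$, and we use the height bound $L+4$. Apply Lemma \ref{transport} to these links and the sets $J_m(S')$. Then apply Lemma \ref{spread}, with $\chi=1$ for $|s|\leq L+2$ and $\chi=0$ for $|s|\geq L+3$. In both steps use a small $\varepsilon<\delta/2$. Let $m'$ be the new length. By construction, $E\subseteq I_{m'}(p)$.

Let $(S',V')$ be a promise. Every point of $J_{m'}(S')$ is within $2\delta$ of some $y$ such that $(x,y)$ is admissible and $x\in J_m(S')$. If $|s(y)|>L+4$, the point is even within $2\varepsilon$ of $y$.

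For $S'=S$ only case (a) of Lemma \ref{links} is possible, since no $\pi a_i$ lies in $K$. Then $y\in K\times[-L,L]$. Hence $J_{m'}(S)\subseteq E\subseteq I_{m'}(p)$.

It remains to check (V). By Lemma \ref{links}, the new shadow of $S'$ is covered by the following sets:
\begin{itemize}
\item the $2\delta$-neighbourhood of the old shadow;
\item the $2\delta$-ball about $\pi b_k$, for each $k$ with $\pi a_{i(k)}$ in the old shadow;
\item the $2\varepsilon$-neighbourhood of $\alpha_k$, for the same $k$.
\end{itemize}
The first set respects (V) by the choice of $\delta$. For the indices $k$ in question we have $C_{i(k)}\subseteq W(\pi a_{i(k)})\subseteq V'$. So the sets of the second kind respect (V) by \eqref{good}. For small $\varepsilon$, the sets of the third kind are mapped into $V'$ and contain no sites except possibly the endpoints of $\alpha_k$. These endpoints lie in sets of the first two kinds.
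\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Fix countably many pairs $(Q,V)$ as in Lemma \ref{seed} such that, whenever $x\in V_0$ with $V_0$ open, one of them satisfies $x\in Q\subseteq V\subseteq V_0$. This is possible because $X$ is second countable, locally compact and locally connected.

Start with the state of length $0$ that has no promises and no commitments. By dovetailing, perform each of the following operations at some step:
\begin{itemize}
\item refinement, for $k=1,2,\dots$ in this order;
\item seeding, for each of the chosen pairs $(Q,V)$;
\item separation, for each pair $p\ll q$ in $D$;
\item capture, for each commitment $(p,Q)$ and each promise $(S,V)$ with $V\subseteq Q$ that are ever created.
\end{itemize}
The lengths tend to infinity, since every refinement after the first seeding increases the length. Let $M$ be the resulting spacetime.

Say that a timelike ray $\gamma$ \emph{follows} a promise $(S,V)$ if it meets $J^+(S)$. Every ray follows the promise named in Lemma \ref{refine} for all large $k$. Let $\Lambda(\gamma)$ be the set of labels of the cells that $\gamma$ follows.

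Consider finitely many promises followed by $\gamma$. At a sufficiently late refinement, $\gamma$ is in the future of all of them and passes through a new cell. By Lemma \ref{refine}(2), the label $c$ of that cell satisfies $[c]\subseteq V$ for each of these promises, and it is above all their labels. So $\Lambda(\gamma)$ generates a point $F(\gamma)\in X$ by (I2), and
\begin{equation}\label{kept}
\gamma\text{ follows }(S,V)\quad\Longrightarrow\quad F(\gamma)\in V.
\end{equation}
Moreover, by (I2), if $F(\gamma)$ lies in an open set $V$, then $\gamma$ follows a cell $(S,[c])$ with $[c]\subseteq V$. We now check the hypotheses of Lemma \ref{criterion}.

For (C1), take $V_{pq}=\inte Q$ from the separation of $p$ and $q$. The first implication is a case of \eqref{kept}. If $F(\gamma)\in\inte Q$, then $\gamma$ follows a cell $(S,[c])$ with $[c]\subseteq Q$. After the corresponding capture, all late points of $J^+(S)$ lie in $I^+(p)$. Hence $p\in I^-(\gamma)$.

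For (C2), take a cell $(S,[c])$ followed by $\gamma$ with $[c]\subseteq V$. Let $p$ be a point of $\gamma$ in $J^+(S)$. Every ray with $p$ in its past follows this cell, so \eqref{kept} applies.

For (C3), we may assume that $x\in Q\subseteq V$ for one of the seeded pairs. Let $(p,Q)$ be the resulting commitment. Each generation of its tokens is finite and contains a token $(a,C)$ with $x\in C$. The parent of such a token has the same property. K\"onig's lemma gives an infinite line of descent of such tokens.

Let $\gamma$ be a timelike ray from $p$ that, at the end of each step, is at the position $a$ of the current token in this line. Then $F(\gamma)\in V$ by \eqref{kept}. If $\gamma$ follows a cell $(S,[c])$, then at some late step the site of the current token lies in $\Sh(S)$. By (V), $x\in C\subseteq[c]$. So $\Lambda(\gamma)\subseteq x$, and hence $F(\gamma)\sqsubseteq x$.

Lemma \ref{criterion} now gives the homeomorphism $\iota$. Finally, let $\gamma$ be the static line over a point $y$, and put $z=\pi y$. If $\gamma$ follows a cell with label $c$, then $z$ eventually lies in its shadow, so $c\in\varphi(z)$. Hence $F(\gamma)\subseteq\varphi(z)$.

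Conversely, let $c\in\varphi(z)$. At the $k$th refinement, for large $k$, the line passes through a new cell whose centre $z'$ is within $1/k$ of $z$. For large $k$ we also have $z'\in B_k$, $c\leq k$ and, by continuity, $c\in\varphi(z')$. Then $c\prec c_{z'}$ by Lemma \ref{refine}(3), so $c\in F(\gamma)$. Thus $\iota(e(y))=\varphi(\pi y)$.
\end{proof}

The class $\cN$ is large. Let $\Omega$ be the half-line $(-\infty,0]$ whose proper non-empty open sets are the intervals $(u,0]$.

\begin{corollary}\label{product}
Let $Y$ be non-empty, connected, locally connected, second countable, locally compact and sober. Then $Y\times\Omega$ is the future boundary of a four-dimensional spacetime.
\end{corollary}

\begin{proof}
The product has all the listed properties of $Y$. Suppose that $K$ is compact and locally closed, and that $(y,u)\in K$. Then $K\cap\cl\{(y,u)\}$ is compact, so its second coordinate attains a minimum. But this set is relatively open in $\cl\{y\}\times(-\infty,u]$, so no minimum exists. Hence $Y\times\Omega\in\cN$.
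\end{proof}

For the maximal points of the boundary we obtain a characterization with no assumption on the spacetime. Mummert and Stephan \cite{ms} showed that the second countable $T_1$ strong Choquet spaces are exactly the spaces of maximal filters, or dually of maximal ideals, of countable posets.

\begin{corollary}
A space is homeomorphic to the subspace of maximal TIPs in the future boundary of some four-dimensional spacetime iff it is non-empty, second countable, $T_1$ and strong Choquet. In particular, every non-empty Polish space occurs.
\end{corollary}

\begin{proof}
By Zorn's lemma, every TIP lies in a maximal one. In the strong Choquet game on the maximal TIPs, the second player answers the $k$th move $(P,U)$ with $U_{p_k}$. Here $p_k\in P$ is chosen so that $U_{p_k}\subseteq U$ in this subspace, $p_{k-1}\ll p_k$ and $t(p_k)>k$. The points $p_k$ generate a TIP, and a maximal TIP containing it lies in all $U_{p_k}$. So this strategy wins. The other properties are clear.

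Conversely, represent the given space by the maximal ideals of a countable poset, and add a least element to the poset. Let $Y$ be the space of all its ideals. It is sober and second countable. The space $Y$ and each basic set $[c]$ have least elements, so they are compact and connected. Apply Corollary \ref{product}. The maximal points of $Y\times\Omega$ form the given space.
\end{proof}

Theorems \ref{haus} and \ref{null} leave open the boundaries that have minimal points but are not Hausdorff. For these we have only the necessary conditions of Theorem \ref{necessary}.

\section{Invariance of spatial topology}\label{sec-harris}

We now turn to Harris's conjecture. A \emph{slice} in this section is a non-empty, properly embedded, achronal, smooth spacelike hypersurface. As in the definition in \cite{ha04}, connectedness is not required. Open subsets of the boundary give rise to slices.

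\begin{lemma}\label{slice}
For every non-empty open $O\subseteq\bd M$ there is a slice diffeomorphic to $e^{-1}(O)$.
\end{lemma}

\begin{proof}
Let $G$ be the union of the sets $I^+(p)$ with $t(p)\geq0$ and $U_p\subseteq O$. This is an open future set, and its projection to $\Sigma$ is $e^{-1}(O)$. Its components are future sets, so they are causally convex and hence globally hyperbolic. By \cite{bs}, each of them has a smooth spacelike Cauchy surface. The union $S$ of these surfaces is achronal in $M$ and closed in $G$.

A static line that meets $G$ does so in an open half-line, which is inextendible in $G$. It therefore meets $S$ exactly once, and transversally. So the projection maps $S$ diffeomorphically onto $e^{-1}(O)$.

Suppose that $r\in\cl S\cap\fr G$. The static half-line after $r$ meets $S$ at some $r'\gg r$. Then $I^-(r')$ is a neighbourhood of $r$, so it contains a point of $S$. This contradicts achronality. Hence $S$ is closed in $M$.
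\end{proof}

The first half of the conjecture follows, under a weaker hypothesis.

\begin{proposition}\label{firsthalf}
Suppose that $\bd M$ has no greatest element, as happens when it is spacelike and has more than one point. Then $M$ does not have invariance of spatial topology. If the Cauchy surfaces are compact, this is witnessed by connected slices.
\end{proposition}

\begin{proof}
Since $\bd M$ is sober and has no greatest element, it is not irreducible. So there are disjoint sets $U_p$ and $U_q$. The slice given by Lemma \ref{slice} for $U_p\cup U_q$ is disconnected, whereas $\Sigma$ is connected. If $\Sigma$ is compact, then $e^{-1}(U_p)$ is a proper connected open subset of $\Sigma$, so it is not compact.
\end{proof}

The second half is false. Minkowski space has invariance of spatial topology \cite{ha04}, so the next theorem shows that the future and past boundaries do not determine this property.

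\begin{theorem}\label{harris}
For every $n\geq3$ there is a smooth globally hyperbolic metric on $\R^{n+1}$ with the following properties.
\begin{enumerate}
\item It equals the Minkowski metric for $t\leq0$, and the level sets of $t$ are Cauchy surfaces.
\item Its future and past causal boundaries are isomorphic to those of Minkowski space, as ordered sets and in both the chronological and the closed limit topology.
\item For every $r\geq0$ it has a connected slice diffeomorphic to $(\R^{n-1}\setminus\{r\text{ points}\})\times\R$.
\end{enumerate}
In particular, it has connected slices of infinitely many homotopy types.
\end{theorem}

\begin{proof}
Let $X$ be the future boundary of $(n+1)$-dimensional Minkowski space. It consists of the whole space, denoted by $i^+$, and the half-spaces $\{t-\langle x,\theta\rangle<u\}$ with $|\theta|=1$ and $u\in\R$. None of these is minimal, so $X\in\cN$ by Theorem \ref{null}. Every non-empty open subset of $X$ contains $i^+$.

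Fix $\theta$, and for $k\geq1$ put $P_k=\{t-\langle x,\theta\rangle<k\}$. Let $O_r\subseteq X$ be the open set of TIPs that contain the point with $t=r$ and $x=0$. Then $P_k\in O_r$ iff $k>r$.

Let $N=\R^{n-1}$ with the Euclidean metric, and choose distinct points $z_k\to\infty$ in $N$. Define $\varphi(z_k)=P_k$, and $\varphi(z)=i^+$ for all other $z$. The preimage of a non-empty open set is the complement of a closed discrete set. So $\varphi$ is continuous and ample.

Let $M$ and $\iota$ be given by Proposition \ref{main}. Then (1) holds. The past boundary depends only on the region $t<0$, so it is that of Minkowski space. The future boundary is homeomorphic to $X$. Proposition \ref{topologies} and its time dual now give (2).

Finally,
\[
e^{-1}(\iota^{-1}(O_r))=\varphi^{-1}(O_r)\times\R=(\R^{n-1}\setminus\{z_1,\dots,z_r\})\times\R,
\]
so Lemma \ref{slice} gives (3). The homology of this slice in degree $n-2$ has rank $r$.
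\end{proof}

\end{document}
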